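\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\numberwithin{equation}{section}

\title{The Attraction-Repulsion Transport Equation with Power Kernels:\\ Short Proofs without Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

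\begin{document}
\maketitle

\begin{abstract}
We consider a probability density on $\R^d$ that is attracted to a fixed background through the kernel $|x|^{1+a}$ and repels itself through the kernel $|x|^{1+r}$. Fornasier, Huang, and Sun proved global Lagrangian well-posedness for $a,r\in[0,1]$ by regularization, compactness, and a separate localized uniqueness argument. We obtain their theorem from one contraction, in $L^1$ of the initial density, on an arbitrary time interval. The proof uses an elementary kernel inequality and the monotonicity of the repulsive force, and it needs only first moments. The same two facts shorten their other theorems on the dynamics. Uniform confinement of the support follows from a radial estimate of the velocity. Stationarity of all long-time limit points follows because the dissipation, multiplied by a fixed exponential, is nondecreasing.
\end{abstract}

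\noindent{\it Keywords}: attraction-repulsion potentials, Lagrangian solutions, contraction principle, confinement, large-time behavior

\smallskip
\noindent AMS Classification: 35Q70, 35A01, 35A02, 35B40

\tableofcontents

\section{Introduction}

This paper concerns the continuity equation
\begin{equation}\label{eq:main}
 \partial_t\phi_t+\diver(\phi_t\,b_{\phi_t})=0,
 \qquad b_\mu:=K_r*\mu-K_a*\omega,
\end{equation}
for a probability density $\phi_t$ on $\R^d$, $d\ge1$. The background $\omega\ge0$ is a given bounded density of finite mass $M$, the exponents $a,r$ lie in $[0,1]$, and
\[
 \psi_s(x):=|x|^{1+s},\qquad K_s(x):=(1+s)|x|^{s-1}x\quad(x\ne0),\qquad K_s(0):=0 .
\]
For $s<1$ the force $K_s$ is not Lipschitz, and $K_0$ is discontinuous. Nevertheless, Fornasier, Huang, and Sun \cite[Theorem~4.1]{FHS} showed that \eqref{eq:main} is globally well posed for bounded data with a finite moment of order $p>1$. Our main purpose is to give a short proof of this theorem.

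\subsection*{Energy and monotonicity}

Formally, \eqref{eq:main} is the steepest descent, in the Wasserstein metric, of
\begin{equation}\label{eq:energy}
 E(\mu):=\iint\psi_a(x-y)\dd\mu(x)\dd\omega(y)
 -\frac12\iint\psi_r(x-y)\dd\mu(x)\dd\mu(y).
\end{equation}
The convex function $\psi_r$ enters with a minus sign, which obstructs the usual theory of $\lambda$-convex gradient flows. For a Picard iteration this sign is helpful. Whatever the measure $\mu$, the field $K_r*\mu$ never brings two points closer together. The flow of a frozen velocity field therefore compresses mass at a rate controlled by $\omega$ alone, and all Picard iterates obey the same density bound. Once integrated against a bounded density, the increments of $K_r$ behave like those of a Lipschitz kernel. So the iteration contracts, provided that flows are compared in an integral norm.

\subsection*{Relation to the literature on well-posedness}

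The proof in \cite{FHS} smooths the kernels and the data and applies a maximum principle. It then extracts a limit of the densities, identifies the limiting force, and extracts a limit of the flows. Uniqueness is proved afterwards, in the supremum norm on large balls with an error from the tails. For $a=r$ and $M=1$, where \eqref{eq:main} is the gradient flow of a squared Maximum Mean Discrepancy, Rosenzweig, Slep\v{c}ev, and Wang \cite{RSW} adapt the $L^p$ theory of Bertozzi, Laurent, and Rosado \cite{BLR}. They also use regularization and compactness, and they take the case $d=1$, $r=0$ from a separate theory for the Coulomb kernel. Their result allows unbounded densities and more singular kernels, which we do not consider. For $a=r$, Fornasier, Klemenc, and Scagliotti \cite{FKS} obtain existence of weak solutions as curves of maximal slope, within a general theory of the Lions lift.

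Our scheme is the classical one of Dobrushin \cite{Dob} for Lipschitz forces. Its closest precedent for \eqref{eq:main} is the fixed-point proof of Di~Francesco, Fornasier, H\"utter, and Matthes \cite{DFHM}, which uses inverse distribution functions and covers compactly supported data in dimension one. The idea that a density bound can replace Lipschitz continuity of the force is well established: see Loeper \cite{Loe}, Carrillo, Choi, and Hauray \cite{CCH}, and, for $BV$ kernels, \cite{GR,CCS}. The inequalities of Lemma~\ref{lem:kernel} are of this standard type, and \cite[Lemma~3.3]{FHS} is a variant of the second one. Controlling a flow by a one-sided Lipschitz condition is also classical \cite{BJM}; here it replaces the maximum principle of \cite{FHS}. What we add is the observation that these tools give a single global contraction for the unregularized equation, in every dimension and without localization.

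\subsection*{Relation to the literature on confinement and large-time behavior}

Confinement for pure interaction equations was proved in \cite{CDFLS,BCY} by estimating the radius of the support together with a moment. For \eqref{eq:main} with $a=r$, it is noted in \cite{FHS} that bounding the repulsion by the radius alone requires $M>2^r$. The condition $M>1$ is reached there by a geometric study of the diameter, anchored by a moment bound from the energy. We keep the idea of that moment bound and insert it directly into the radial estimate, which then works for all $M>1$.

To show that every limit point is stationary, \cite[Lemma~8.7]{FHS} proves uniform H\"older continuity in time of the mean speed. For $r=0$ this relies on inverse-distance moments and a three-point inequality. The case $a=r$, $M=1$ is also treated in \cite{RSW}. We instead compare the flow with its own time shift. This is the argument for monotonicity of the speed in the theory of monotone operators \cite{Bre}, with time reversed. The final passage to the limit uses the same symmetrization as \cite{FHS}.

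\subsection*{Contributions and organization}

Section~\ref{sec:setting} fixes the definitions, and Section~\ref{sec:kernel} proves the kernel estimate. Section~\ref{sec:wp} proves the well-posedness theorem \cite[Theorem~4.1]{FHS}, now including $p=1$, and the energy identity. Section~\ref{sec:support} proves the confinement theorem \cite[Theorem~5.6]{FHS}. Section~\ref{sec:long} proves the convergence results \cite[Theorem~8.5 and Corollary~8.9]{FHS}; the uniform moment bound assumed in those statements becomes a conclusion, and the full dissipation is shown to tend to zero. We do not revisit the Sobolev estimates of \cite{FHS}, nor its free-boundary description and examples of stationary states. The proofs use only textbook facts on ordinary differential equations and measures, and no result of the papers cited above.

\section{Setting and notions of solution}\label{sec:setting}

We identify densities with measures and write
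\[
 \jp{x}:=(1+|x|^2)^{1/2},\qquad m_q(\mu):=\int|x|^q\dd\mu,\qquad
 \|\rho\|_*:=\|\rho\|_{L^1}+\|\rho\|_{L^\infty}.
\]
The norm of $L^1(\phi_0;\R^d)$ is denoted by $\|X\|:=\int|X|\dd\phi_0$, and $B_R$ is the open ball of radius $R$ about the origin. When $r\le a$ and $M>0$, we set $E(\mu):=+\infty$ if $m_{1+a}(\mu)=\infty$.

\begin{assumption}[Data]\label{ass}
The functions $\omega,\phi_0\in L^1(\R^d)\cap L^\infty(\R^d)$ are nonnegative, have masses $M$ and $1$ respectively, and have finite moments of some order $p\ge1$.
\end{assumption}

This assumption is in force throughout. The two definitions below are those of \cite{FHS}.

\begin{definition}[Lagrangian distributional solution]
A nonnegative $\phi\in L^\infty(0,T;L^1\cap L^\infty)$ is a distributional solution of \eqref{eq:main} if
\begin{equation}\label{eq:weak}
 \int_0^T\!\!\int(\partial_t\zeta+b_{\phi_t}\cdot\nabla\zeta)\dd\phi_t\dd t+\int\zeta(0,\cdot)\dd\phi_0=0
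 \qquad\text{for all }\zeta\in C_c^\infty([0,T)\times\R^d).
\end{equation}
It is called Lagrangian if $\phi_t=(X_t)_\#\phi_0$, where for $\phi_0$-a.e.\ $x$ the curve $t\mapsto X_t(x)$ is an absolutely continuous solution of $\dot X_t=b_{\phi_t}(X_t)$ starting at $x$.
\end{definition}

\begin{definition}[Zero-flux stationary state]
A probability measure $\mu$ with $m_r(\mu)<\infty$ is a zero-flux stationary state if $\int\zeta\cdot b_\mu\dd\mu=0$ for all $\zeta\in C_c^\infty(\R^d;\R^d)$.
\end{definition}

\section{Kernel estimates}\label{sec:kernel}

The kernel $K_s$ is odd. At every point $u$, including the origin, $K_s(u)$ is a subgradient of the convex function $\psi_s$. Hence
\begin{equation}\label{eq:monotone}
 (K_s(u)-K_s(v))\cdot(u-v)\ge0\qquad\text{for all }u,v\in\R^d.
\end{equation}

\begin{lemma}[Increments of the force]\label{lem:kernel}
Let $s\in[0,1]$. For $u\ne0$ and every $v$,
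\begin{equation}\label{eq:pointwise}
 |K_s(u)-K_s(v)|\le4|u|^{s-1}|u-v|.
\end{equation}
Moreover, there is $c_{d,s}>0$ such that, for all $x,x'\in\R^d$ and $0\le\rho\in L^1\cap L^\infty$,
\begin{equation}\label{eq:averaged}
 \int|K_s(x-y)-K_s(x'-y)|\,\rho(y)\dd y\le c_{d,s}\|\rho\|_*\,|x-x'|.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:pointwise} is clear for $v=0$. Since $s\le1$, we may exchange $u$ and $v$ if necessary and assume $0<|v|\le|u|$. Write
\[
 |u|^{s-1}u-|v|^{s-1}v=|u|^{s-1}(u-v)-\bigl(|v|^{s-1}-|u|^{s-1}\bigr)v.
\]
The last vector has length $|v|^s-|u|^{s-1}|v|\le|u|^{s-1}(|u|-|v|)$, and \eqref{eq:pointwise} follows.

If $(d,s)\ne(1,0)$, then $|u|^{s-1}$ is integrable on $B_1$ and at most $1$ outside, so \eqref{eq:pointwise} gives \eqref{eq:averaged}. If $(d,s)=(1,0)$, the difference of the kernels in \eqref{eq:averaged} is at most $2$ and vanishes unless $y$ lies between $x$ and $x'$.
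\end{proof}

We use \eqref{eq:averaged} in two ways. First, if $m_1(\rho)<\infty$, then $K_s*\rho$ is Lipschitz with constant $c_{d,s}\|\rho\|_*$. In particular $K_a*\omega$ is Lipschitz with constant
\[
 L:=c_{d,a}\|\omega\|_* .
\]
Together with \eqref{eq:monotone} and $|K_s(x-y)|\le2(1+|x|+|y|)$, this gives, for every probability measure $\mu$ with finite first moment,
\begin{align}
 (b_\mu(x)-b_\mu(y))\cdot(x-y)&\ge-L|x-y|^2,\label{eq:onesided}\\
 |b_\mu(x)|&\le4(1+M)\jp{x}+2m_1(\omega)+2m_1(\mu).\label{eq:growth}
\end{align}
Second, let $X,\tX\in L^1(\phi_0;\R^d)$. Put $x=X(z)$ and $x'=\tX(z)$ in \eqref{eq:averaged}, and integrate against $\phi_0(z)$. Since $K_r$ is odd, Fubini's theorem yields
\begin{equation}\label{eq:stability}
 \int\bigl|b_{X_\#\phi_0}-b_{\tX_\#\phi_0}\bigr|\,\rho\dd y\le c_{d,r}\|\rho\|_*\,\|X-\tX\|.
\end{equation}

\section{Well-posedness and the energy identity}\label{sec:wp}

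\begin{theorem}[Global Lagrangian well-posedness]\label{thm:wp}
Let $a,r\in[0,1]$ and $T>0$. Under Assumption~\ref{ass}, equation \eqref{eq:main} has a Lagrangian distributional solution on $[0,T]$. For every $t\in[0,T]$, $\phi_t$ is a probability density, and
\begin{align}
 \|\phi_t\|_{L^\infty}&\le\exp\bigl(t\,d\,c_{d,a}(\|\omega\|_{L^1}+\|\omega\|_{L^\infty})\bigr)\|\phi_0\|_{L^\infty},\label{eq:Linfty}\\
 \int\jp{x}^p\dd\phi_t&\le C_T\Bigl(\int\jp{x}^p\dd\phi_0+\int\jp{x}^p\dd\omega\Bigr),\label{eq:moment}
\end{align}
where $C_T$ depends only on $T$, $p$, and $M$. It is the only Lagrangian solution with datum $\phi_0$ for which $\|\phi_t\|_{L^\infty}$ and $m_1(\phi_t)$ are bounded on $[0,T]$.
\end{theorem}

\begin{proof}
Fix any $N\ge e^{dLT}\|\phi_0\|_{L^\infty}$, put $\Lambda:=L+c_{d,r}(1+N)$, and define
\begin{gather*}
 \calS_N:=\bigl\{X\in C([0,T];L^1(\phi_0;\R^d)):\ (X_t)_\#\phi_0\le N\dd x\text{ for all }t\bigr\},\\
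 \delta(X,\tX):=\sup_{0\le t\le T}e^{-3\Lambda t}\|X_t-\tX_t\|.
\end{gather*}
The set $\calS_N$ contains $X_t\equiv\mathrm{id}$. The constraint means that $\int f(X_t)\dd\phi_0\le N\int f\dd x$ for all $0\le f\in C_c^1(\R^d)$, which is preserved under limits in $L^1(\phi_0;\R^d)$. Thus $(\calS_N,\delta)$ is complete.

\smallskip
\noindent\emph{Step 1: the flow of a frozen field.}
For $X\in\calS_N$ let $b^X_t:=b_{(X_t)_\#\phi_0}$. By \eqref{eq:averaged} this field is $\Lambda$-Lipschitz in space. By \eqref{eq:stability} it is continuous in time with values in $L^1_{\rm loc}$. These two properties make it jointly continuous. The Cauchy--Lipschitz theorem provides its flow $Y_t$, a family of homeomorphisms of $\R^d$ that is $C^1$ in time and satisfies
\begin{equation}\label{eq:flowgrowth}
 |Y_t(x)|+|\dot Y_t(x)|\le C\jp{x}\qquad(0\le t\le T).
\end{equation}
In particular $Y\in C([0,T];L^1(\phi_0;\R^d))$. By \eqref{eq:onesided},
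\[
 \frac{\mathrm d}{\mathrm dt}|Y_t(x)-Y_t(y)|^2\ge-2L|Y_t(x)-Y_t(y)|^2 .
\]
So $Y_t^{-1}$ is $e^{Lt}$-Lipschitz, and it multiplies Lebesgue measure by at most $e^{dLt}$. For Borel sets $A$ we obtain
\begin{equation}\label{eq:compression}
 (Y_t)_\#\phi_0(A)\le\|\phi_0\|_{L^\infty}|Y_t^{-1}(A)|\le e^{dLt}\|\phi_0\|_{L^\infty}|A|.
\end{equation}
Hence $\Gamma X:=Y$ defines a map of $\calS_N$ into itself.

\smallskip
\noindent\emph{Step 2: contraction.}
Let $Y=\Gamma X$ and $\tY=\Gamma\tX$. At every starting point,
\[
 |Y_t-\tY_t|\le\int_0^t\Bigl(\bigl|b^X_\tau-b^{\tX}_\tau\bigr|(Y_\tau)+\Lambda|Y_\tau-\tY_\tau|\Bigr)\dd\tau .
\]
Integrate against $\phi_0$ and apply \eqref{eq:stability} with $\rho=(Y_\tau)_\#\phi_0$, for which $\|\rho\|_*\le1+N$. This gives
\[
 \|Y_t-\tY_t\|\le\Lambda\int_0^t\bigl(\|X_\tau-\tX_\tau\|+\|Y_\tau-\tY_\tau\|\bigr)\dd\tau
 \le\frac{e^{3\Lambda t}}3\bigl(\delta(X,\tX)+\delta(Y,\tY)\bigr).
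\]
Therefore $\delta(Y,\tY)\le\frac12\delta(X,\tX)$, and $\Gamma$ has exactly one fixed point $X$ in $\calS_N$.

\smallskip
\noindent\emph{Step 3: the solution and its bounds.}
Represent $X$ by the flow of Step~1 and set $\phi_t:=(X_t)_\#\phi_0$. Then $\dot X_t=b_{\phi_t}(X_t)$, and by \eqref{eq:compression} each $\phi_t$ is a probability density satisfying \eqref{eq:Linfty}. Integrating $\frac{\mathrm d}{\mathrm dt}\zeta(t,X_t(x))$ against $\mathrm dt\dd\phi_0(x)$ gives \eqref{eq:weak}. The function $g(t):=\|\jp{X_t}\|_{L^p(\phi_0)}$ is bounded by \eqref{eq:flowgrowth}, and $m_1(\phi_t)\le g(t)$. By \eqref{eq:growth} and Minkowski's inequality,
\[
 g(t)\le g(0)+2Tm_1(\omega)+(4M+6)\int_0^tg(\tau)\dd\tau .
\]
Gronwall's lemma and the inequality $m_1(\omega)^p\le M^{p-1}m_p(\omega)$ give \eqref{eq:moment}.

\smallskip
\noindent\emph{Step 4: uniqueness.}
Let $(\tX_t)_\#\phi_0$ be another solution in the stated class, and take $N$ large enough to bound its density too. By \eqref{eq:growth} and Gronwall's lemma, $\tX$ satisfies \eqref{eq:flowgrowth} almost everywhere, so $\tX\in\calS_N$. Its trajectories are integral curves of the Lipschitz field $b^{\tX}$. Thus $\Gamma\tX=\tX$, and $\tX=X$ by Step~2.
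\end{proof}

By uniqueness, the solution and its flow are defined for all $t\ge0$. Put $\sigma:=\max\{a,r\}$. From $|K_s(u)|\le2|u|^s$ and \eqref{eq:flowgrowth} we get, on each bounded time interval,
\begin{equation}\label{eq:speed}
 |X_t(x)|\le C\jp{x},\qquad|\dot X_t(x)|\le C\jp{x}^\sigma .
\end{equation}
In the rest of the paper $p\ge1+\sigma$, and so $p\ge2\sigma$. We write
\[
 D(t):=\int|b_{\phi_t}|^2\dd\phi_t=\int|\dot X_t|^2\dd\phi_0,\qquad U_t(x,y):=X_t(x)-X_t(y).
\]
For vector fields $f$ with $|f(x)|\le C\jp{x}^\sigma$, exchanging $x$ and $y$ shows that
\begin{equation}\label{eq:sym}
 \int f\cdot(K_r*\phi_t)(X_t)\dd\phi_0=\frac12\iint(f(x)-f(y))\cdot K_r(U_t)\dd\phi_0(x)\dd\phi_0(y).
\end{equation}

\begin{proposition}[Energy identity]\label{prop:energy}
If $p\ge1+\sigma$, then $E(\phi_t)$ is finite and $E(\phi_t)+\int_0^tD(\tau)\dd\tau=E(\phi_0)$ for all $t\ge0$.
\end{proposition}

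\begin{proof}
By \eqref{eq:speed}, both integrals converge in
\[
 E(\phi_t)=\iint\psi_a(X_t(x)-y)\dd\phi_0(x)\dd\omega(y)-\frac12\iint\psi_r(U_t)\dd\phi_0\dd\phi_0 .
\]
Along a $C^1$ curve $u_t$, the function $\psi_s(u_t)$ is locally Lipschitz with derivative $K_s(u_t)\cdot\dot u_t$ almost everywhere. This includes the zeros of $u_t$, because they are minimum points. The time derivatives of the two integrands are bounded by $C(\jp{x}+\jp{y})^{2\sigma}$, which is integrable. By Fubini's theorem $E(\phi_t)$ is locally absolutely continuous, and by \eqref{eq:sym} with $f=\dot X_t$ its derivative is $-\int\dot X_t\cdot b_{\phi_t}(X_t)\dd\phi_0=-D(t)$.
\end{proof}

\section{Uniform confinement of the support}\label{sec:support}

We say that \emph{attraction dominates} if either $a>r$ and $M>0$, or $a=r$ and $M>1$. We call $a=r$, $M=1$ the \emph{balanced case}. When attraction dominates, the energy bounds a moment, and this forces the velocity to point inward far from the origin.

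We first recall the Fourier formula for the energy distance \cite{SR}. For $0<q<2$, rotation invariance and scaling give $|x|^q=\kappa_q\int(1-\cos(\xi\cdot x))|\xi|^{-d-q}\dd\xi$, with $\kappa_q>0$ depending only on $d$ and $q$. Let $\mu,\nu$ be probability measures with finite $q$-moments and characteristic functions $\widehat\mu,\widehat\nu$. By Tonelli's theorem,
\begin{equation}\label{eq:fourier}
 I_q(\mu,\nu):=\iint|x-y|^q\dd\mu(x)\dd\nu(y)=\kappa_q\int\frac{1-\operatorname{Re}(\widehat\mu\,\overline{\widehat\nu})}{|\xi|^{d+q}}\dd\xi,
\end{equation}
and therefore
\begin{equation}\label{eq:negtype}
 2I_q(\mu,\nu)-I_q(\mu,\mu)-I_q(\nu,\nu)=\kappa_q\int\frac{|\widehat\mu-\widehat\nu|^2}{|\xi|^{d+q}}\dd\xi\ge0 .
\end{equation}

\begin{proposition}[Moments from the energy]\label{prop:coercive}
Let $0\le r\le a<1$ and $p\ge1+a$. The following hold for all probability measures $\mu$, with constants $c,C>0$ independent of $\mu$.
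\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If attraction dominates, then $E(\mu)\ge c\,m_{1+a}(\mu)-C$.
\item In the balanced case $E(\mu)\ge0$, and $m_q(\mu)\le C(1+E(\mu)^{1/2})$ for each fixed $q\in(0,\frac{1+a}2)$.
\end{enumerate}
\end{proposition}

Part (i) is the estimate behind \cite[Proposition~5.1]{FHS}. Part (ii) goes back to Fornasier and H\"utter \cite{FH}, see also \cite{RSW}, and is needed only in Section~\ref{sec:long}.

\begin{proof}
We may assume $m_{1+a}(\mu)<\infty$.

(i) By convexity, $\psi_a(x-y)\ge\psi_a(x)-K_a(x)\cdot y$. By \eqref{eq:negtype} with $\nu$ the Dirac mass at the origin, $\frac12I_{1+r}(\mu,\mu)\le m_{1+r}(\mu)$. Hence
\[
 E(\mu)\ge\int\bigl(M|x|^{1+a}-|x|^{1+r}-2m_1(\omega)|x|^a\bigr)\dd\mu(x),
\]
and the integrand is at least $c|x|^{1+a}-C$.

(ii) Formula \eqref{eq:negtype} with $\nu=\omega$ gives $2E(\mu)\ge\kappa_{1+a}\int|\widehat\mu-\widehat\omega|^2|\xi|^{-d-1-a}\dd\xi$. Express $m_q$ by \eqref{eq:fourier}, again with a Dirac mass. Using $|\widehat\mu-\widehat\omega|\le2$ outside $B_1$ and Cauchy--Schwarz inside, we get
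\[
 m_q(\mu)-m_q(\omega)\le\kappa_q\int\frac{|\widehat\mu-\widehat\omega|}{|\xi|^{d+q}}\dd\xi
 \le C+CE(\mu)^{1/2}\Bigl(\int_{B_1}|\xi|^{1+a-2q-d}\dd\xi\Bigr)^{1/2}.
\]
The last integral is finite because $2q<1+a$.
\end{proof}

\begin{theorem}[Uniform confinement]\label{thm:support}
Let $0\le r\le a<1$ and $p\ge1+a$. If attraction dominates and $\phi_0$ has compact support, then one ball contains $\supp\phi_t$ for all $t\ge0$.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:energy} and~\ref{prop:coercive}(i) give $\overline m:=\sup_{t\ge0}m_1(\phi_t)<\infty$. For $x\ne0$, inequality \eqref{eq:pointwise} with $u=x$ and $v=x-y$ yields $\bigl|x\cdot K_s(x-y)-(1+s)|x|^{1+s}\bigr|\le4|x|^s|y|$. Integrating in $y$ against $\phi_t$ and against $\omega$, we find
\[
 x\cdot b_{\phi_t}(x)\le(1+r)|x|^{1+r}-(1+a)M|x|^{1+a}+4\overline m\,|x|^r+4m_1(\omega)|x|^a .
\]
The right-hand side does not depend on $t$, and it is negative for $|x|\ge R$ if $R$ is large. Enlarge $R$ so that $\supp\phi_0\subset B_R$. No characteristic can leave $\overline{B_R}$, so $\supp\phi_t\subset\overline{B_R}$ for all $t\ge0$.
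\end{proof}

\section{Long-time behavior and stationary limits}\label{sec:long}

When the energy is bounded below, $D$ is integrable in time. The next lemma shows that $D$ cannot drop quickly, and so it must tend to zero.

\begin{lemma}[Monotonicity of the weighted dissipation]\label{lem:D}
If $p\ge1+\sigma$, then $t\mapsto e^{2Lt}D(t)$ is nondecreasing.
\end{lemma}

\begin{proof}
For $0<h\le1$ put $Z_t:=X_{t+h}-X_t$, so that $Z_t(x)-Z_t(y)=U_{t+h}-U_t$. By \eqref{eq:speed}, $|Z_t|/h$ and $|\dot Z_t|$ are at most $C\jp{x}^\sigma$ on bounded time intervals, so we may differentiate under the integral. Use the Lipschitz bound for $K_a*\omega$, and apply \eqref{eq:sym} with $f=Z_t$ at the times $t+h$ and $t$:
\[
 \frac12\frac{\mathrm d}{\mathrm dt}\int|Z_t|^2\dd\phi_0
 \ge-L\int|Z_t|^2\dd\phi_0
 +\frac12\iint(U_{t+h}-U_t)\cdot\bigl(K_r(U_{t+h})-K_r(U_t)\bigr)\dd\phi_0\dd\phi_0 .
\]
The last term is nonnegative by \eqref{eq:monotone}. Thus $e^{2Lt}\int|Z_t/h|^2\dd\phi_0$ is nondecreasing in $t$. As $h\to0$, it tends to $e^{2Lt}D(t)$ by dominated convergence.
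\end{proof}

\begin{theorem}[Convergence to zero-flux stationary states]\label{thm:long}
Let $0\le r\le a<1$ and $p\ge1+a$. Suppose that attraction dominates or that we are in the balanced case. Then:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $E$ is bounded below on probability measures, $\sup_{t\ge0}m_q(\phi_t)<\infty$ for some $q>a$, and $D(t)\to0$ as $t\to\infty$. In particular $\int|b_{\phi_t}|\dd\phi_t\to0$.
\item Every sequence $t_k\to\infty$ has a subsequence along which $\phi_{t_k}$ converges narrowly to a zero-flux stationary state. For any $q$ as in \textup{(i)} and $0<q'<q$, the convergence extends to continuous test functions of growth $O(1+|x|^{q'})$.
\item The set of narrow limit points of $\phi_t$ as $t\to\infty$ is nonempty and compact. If it contains only one zero-flux stationary state, then $\phi_t$ converges narrowly to that state.
\end{enumerate}
\end{theorem}

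\begin{proof}
(i) The first two claims follow from Propositions~\ref{prop:energy} and~\ref{prop:coercive}, with $q=1+a$ when attraction dominates and $q\in(a,\frac{1+a}2)$ in the balanced case. Then $\int_0^\infty D(\tau)\dd\tau\le E(\phi_0)-\inf E<\infty$, and Lemma~\ref{lem:D} gives
\[
 D(t)\le e^{2L}\int_t^{t+1}D(\tau)\dd\tau\longrightarrow0 .
\]

(ii) The moment bound makes $\{\phi_t\}$ tight and $|x|^{q'}$ uniformly integrable. By Prokhorov's theorem a subsequence of $\phi_{t_k}$ converges in the stated sense to a probability measure $\phi_\infty$, and $m_q(\phi_\infty)<\infty$. Fix $\zeta\in C_c^\infty(\R^d;\R^d)$. Since $K_r$ is odd, every probability measure $\mu$ with $m_r(\mu)<\infty$ satisfies
\[
 \int\zeta\cdot b_\mu\dd\mu=\iint H\dd\mu\dd\mu,\qquad
 H(x,y):=\tfrac12(\zeta(x)-\zeta(y))\cdot K_r(x-y)-\zeta(x)\cdot(K_a*\omega)(x).
\]
The function $H$ is continuous, also for $r=0$, because $\zeta(x)-\zeta(y)$ vanishes on the diagonal. Moreover $|H|\le C(1+|x|^r+|y|^r)$ with $r<q$, so $H$ is uniformly integrable for the measures $\phi_{t_k}\otimes\phi_{t_k}$. Along the subsequence these converge narrowly to $\phi_\infty\otimes\phi_\infty$. Hence
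\[
 \Bigl|\int\zeta\cdot b_{\phi_\infty}\dd\phi_\infty\Bigr|
 =\lim_k\Bigl|\int\zeta\cdot b_{\phi_{t_k}}\dd\phi_{t_k}\Bigr|
 \le\|\zeta\|_{L^\infty}\lim_kD(t_k)^{1/2}=0 .
\]

(iii) The set of limit points is the decreasing intersection of the nonempty compact sets $\overline{\{\phi_t:t\ge n\}}$, $n\ge1$. By (ii) all its elements are zero-flux stationary states. If there is only one, then (ii) shows that the whole trajectory converges to it.
\end{proof}

\end{document}
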